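\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp bounds on the structure of hadron resonances
from a nearby zero of the amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We turn the criterion of the nearby Castillejo-Dalitz-Dyson (CDD) zero into
inequalities that hold at any strength of the channel coupling. For channels
with contact or separable interactions, coupled to an arbitrary hidden sector,
each zero of a diagonal amplitude defines a hidden state. We bound the
probability $Z$ of this state in the eigenstate by the hyperbolic distance $d$
between the pole and the zero. An isolated bound state obeys $Z\ge e^{-d}$.
For a resonance with one decay channel, a zero of a closed-channel amplitude
limits the probability of the closed channel to $1-e^{-d-d_G}$, where $d_G$ is
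fixed by the loop function of the decay channel. This bound needs no isolation
of the pole, and every smaller positive value occurs. For an isolated elastic
resonance, we prove $1-Z=\mathcal O(d)$ in any partial wave, and we obtain the
optimal factor $e^{-d}$ when $|S|\le1$ in the upper half plane. In a zero-range
description, the published positions of the low-mass $\Lambda(1405)$ pole and
its CDD zero limit the $\bar KN$ probability to $0.54$.
\end{abstract}

\maketitle

\section{Introduction}

Many of the hadrons found in the last two decades are candidates for hadronic
molecules. Most of them are unstable, so their structure has to be inferred
from the scattering amplitude at complex energies. Weinberg's
relation~\cite{Weinberg} and the pole counting rule~\cite{Morgan} do this near
an $s$-wave threshold. Extensions of the compositeness to resonances are
developed in Ref.~\cite{GuoOllerX} and reviewed in
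Refs.~\cite{Oller,Kinugawa}.

Another source of information is the Castillejo-Dalitz-Dyson (CDD)
zero~\cite{CDD}. Kamiya and Hyodo~\cite{KH} considered the limit in which the
couplings between channels are switched off. They showed by the argument
principle that a pole can leave a diagonal amplitude in this limit only by
meeting a zero. They concluded that a nearby zero signals a small component of
that channel in the eigenstate. The argument does not say how near the zero has
to be, or how small the component is, at the physical coupling.

Quantitative relations are known for particular amplitudes. For one bare state
and a zero-range $s$-wave channel, Baru {\it et al.}~\cite{Baru} expressed the
position of the zero through the elementarity. Several continua are treated in
Ref.~\cite{Hanhart}, a Pad\'e estimate is given in Ref.~\cite{KHPade}, and
amplitudes with one CDD term are applied to data in
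Refs.~\cite{GuoOllerC,Kang}. In the two-channel zero-range theory, the zero of
the lower channel lies at the bound state of the upper
one~\cite{Dong,ZhangGuo}. The compositeness of a bound state has also been
written as an integral over the phase shift, under an assumption on the form
factor~\cite{Li}. Oller pointed out that a nearby zero is not necessary for a
state to be elementary, the $\rho$ meson being an example~\cite{Oller}. To our
knowledge, no inequality has been given that connects the pole-zero distance of
a resonance to its structure for a general hidden sector.

In this paper, we derive such inequalities. The relevant distance turns out to
be the hyperbolic one, and the weight of the hidden state is bounded below by
its exponential. We first explain this for a bound state. We then treat
resonances with a zero in a closed channel and in an open channel, and show in
each case that the dependence on the distance cannot be improved.

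\section{Hidden state of CDD zero and its weight in eigenstate}
\label{sec:setup}

We work in one partial wave and assume time-reversal invariance. Channel $j$
has the free Hamiltonian $H_j$ and interacts through a form factor $f_j$. All
other degrees of freedom form a hidden sector with an arbitrary self-adjoint
Hamiltonian $H_Q$. It may contain any number of bare states and closed
continua. The Hamiltonian is
\begin{equation}
H=\bigoplus_jH_j\oplus H_Q+\sum_{jk}v_{jk}|f_j\rangle\langle f_k|
+\sum_j\bigl(|f_j\rangle\langle u_j|+|u_j\rangle\langle f_j|\bigr),
\end{equation}
where $u_j$ are vectors in the hidden sector. Both models of Ref.~\cite{KH} are
special cases. With the external form factors removed, the $T$-matrix is
\begin{equation}
t(E)=[W(E)-G(E)]^{-1},\qquad W=V^{-1},\qquad V=v+u^\dagger(E-H_Q)^{-1}u .
\label{eq:t}
\end{equation}
The matrix $G$ is diagonal, with $G_j=\langle f_j|(E-H_j)^{-1}|f_j\rangle$. In
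the zero-range $s$ wave, $G_j=-i\mu_jk_j/(2\pi)$ after a real constant is
absorbed into $W$.

At a pole $E_p$ there is a vector $g\neq0$ with $[W(E_p)-G(E_p)]g=0$. The
eigenstate has the components
\begin{equation}
\psi_j=g_j(E_p-H_j)^{-1}f_j,\qquad \psi_Q=\Phi(E_p)g,\qquad
\Phi(E)\equiv(E-H_Q)^{-1}u\,W(E).
\end{equation}
The resolvent identity gives
\begin{equation}
\Phi(E')^\dagger\Phi(E)=\frac{W(E)-W(E'^*)}{E-E'^*},\qquad
\|\psi_j\|^2=-|g_j|^2\frac{\im G_j(E_p)}{\im E_p}.
\label{eq:kernel}
\end{equation}
The second relation holds for closed channels, whose $G_j$ is taken on the
first sheet. For real energies the quotients become derivatives.

Equation~\eqref{eq:kernel} shows that $W$ is a Herglotz function, that is,
$\im W\ge0$ for $\im E>0$. In addition, $W^T=W$ and $W(E^*)=W(E)^\dagger$.
Conversely, the spectral representation of any such $W$ supplies a $\Phi$ that
obeys Eq.~\eqref{eq:kernel}. We use nothing else about the hidden sector, and
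we admit every such $W$. This includes a kernel $V$ that is linear in $E$ with a
negative definite slope, such as an attractive Tomozawa-Weinberg term. The
hidden sector then represents the energy dependence of the
interaction.\footnote{A general potential of finite range has the
form~\eqref{eq:t} in $R$-matrix theory~\cite{WE}. In that case the interior
region counts as hidden, and $t$ is the amplitude with the hard-sphere
background removed. We make no claim about the zeros of the full amplitude of
such a potential.}

Let $\Psi$ be the normalizable part of the eigenstate, which consists of
$\psi_Q$ and the closed-channel components. We write $N=\|\Psi\|^2$. For a
closed channel $i$, we define
\begin{equation}
X_i=\|\psi_i\|^2/N .
\end{equation}
This is the usual compositeness for a bound state. For a resonance, it is the
probability of channel $i$ in the part of the state that has not decayed. To a
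zero $z$ of $t_{ii}$ we will attach a subspace of the hidden sector, and $Z$
denotes the probability of finding $\Psi$ in this subspace. Hence
$X_i\le1-Z$.

First, we consider a real zero. Suppose that all channels other than $i$ are
closed in an interval $(a,b)$ containing $z$. We include them in the hidden
sector, so that $W$ is a scalar. The zero of $t$ is then a pole of $W$, with
$W\simeq\gamma^2/(z-E)$. By Eq.~\eqref{eq:kernel}, the limit
$\phi_z=\lim_{E\to z}(z-E)\Phi(E)/\gamma$ exists, has unit norm, and satisfies
$\langle\phi_z|\Phi(E)\rangle=\gamma/(z-E)$. We attach the state $\phi_z$ to the
zero. Choosing $g=1$, we find
\begin{equation}
Z=\frac{\gamma^2}{|E_p-z|^2N}.
\label{eq:Zreal}
\end{equation}

To measure the distance, let $\xi(E)$ be the real M\"obius map that sends
$a,z,b$ to $-1,0,1$. It preserves the upper half plane and maps the disk
$\mathcal D$ with diameter $(a,b)$ onto the unit disk. The hyperbolic distance
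$d$ between $E_p$ and $z$ in $\mathcal D$ is given by
\begin{equation}
e^{-d}=\frac{1-r}{1+r},\qquad r=|\xi(E_p)|.
\label{eq:d}
\end{equation}
If $\mathcal D$ is centered at $z$ and has radius $L$, then $r=|E_p-z|/L$.

The bound state gives a simple example of the general mechanism. Let channel
$i$ also be closed in $(a,b)$, and let $E_p$ and $z$ be the only pole and the
only zero of $t$ in this interval. We show that
\begin{equation}
1-X_i\ \ge\ Z\ \ge\ e^{-d}.
\label{eq:bound}
\end{equation}
The function $D=W-G$ is Herglotz, and $N=D'(E_p)$. Expression~\eqref{eq:Zreal}
keeps its form when $\xi$ replaces $E$ as the variable. After the reflection
$D(\xi)\to-D(-\xi)$, if necessary, we may take $\xi(E_p)=r>0$. The standard
representation of a Herglotz function that is analytic on
$(-1,1)$~\cite{Donoghue} gives
\begin{equation}
D(\xi)=-\frac{\gamma^2}{\xi}+c+\int_{[-1,1]}\frac{\xi\,d\nu(x)}{1-x\xi},
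\qquad \nu\ge0 .
\end{equation}
On $(-1,0)$, $D$ has no zero and increases to $+\infty$, so $D(-1^+)\ge0$.
Subtracting $D(r)=0$ and dividing by $1+r$, we obtain
\begin{equation}
\int\frac{d\nu(x)}{(1+x)(1-xr)}\le\frac{\gamma^2}{r}.
\end{equation}
Since $(1+x)/(1-xr)\le2/(1-r)$, it follows that
\begin{equation}
\frac1Z=1+\frac{r^2}{\gamma^2}\int\frac{d\nu(x)}{(1-xr)^2}
\le1+\frac{2r}{1-r}=e^{d}.
\end{equation}

The bound on $Z$ is optimal. For any $G$ that is bounded on $(a,b)$, take
\begin{equation}
W=C\,\frac{(\xi-r)(\ell+\xi)}{\xi(\ell-\xi)},\qquad \ell>1 .
\label{eq:extremal}
\end{equation}
For large $C$ there is one pole in $(-1,1)$. As $C\to\infty$ it tends to $r$,
and $Z\to(\ell-r)/(\ell+r)$. We then let $\ell\to1$.

For $a\to-\infty$ and $z>E_p$, Eq.~\eqref{eq:bound} reads
$Z\ge(b-z)/(b-E_p)$. This has the form of Eckart's bound on the overlap of a
trial state~\cite{Eckart}, which Weinberger extended to excited
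states~\cite{Weinberger}. Equation~\eqref{eq:bound} is thus the counterpart of
these estimates for the amplitude. Resonances are outside the reach of such
variational arguments, and we turn to them now.

\section{Resonance and nearby CDD zero in closed channel}
\label{sec:closed}

We keep explicitly a closed channel $i$ and the open channels, whose loop
functions are continued to the second sheet. Let $E_p$ be a pole and $z$ a zero
of $t_{ii}$, both in the lower half plane of this sheet. We assume
$\im G_j<0$ at both points for the open channels, as is the case for zero
range. Other poles and zeros may lie anywhere.

The hyperbolic distance between two points $p,q$ of the lower half plane
satisfies
\begin{equation}
e^{\pm d(p,q)/2}=\frac{|p-q^*|\pm|p-q|}{2\sqrt{\im p\,\im q}} .
\label{eq:dhalf}
\end{equation}
When there is one open channel $o$, we write
\begin{equation}
d_E=d(E_p,z),\qquad d_G=d\bigl(G_o(E_p),G_o(z)\bigr).
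\end{equation}
Note that $d_G$ does not depend on the subtraction constant. We show that
\begin{equation}
1-X_i\ \ge\ Z\ \ge\ e^{-d_E-d_G}.
\label{eq:closed}
\end{equation}
We also show that, for given $E_p\ne z$ and given loop functions, every value
$0<X_i<1-e^{-d_E-d_G}$ is realized by some $W$.

We begin with any number of open channels. By Cramer's rule, $t_{ii}(z)=0$
implies that the open-channel block of $W(z)-G(z)$ is singular. There are
therefore a vector $y\neq0$ and a number $c$ such that
\begin{equation}
y_i=0,\qquad [W(z)-G(z)]\,y=c\,e_i ,
\label{eq:y}
\end{equation}
where $e_i$ is the unit vector of channel $i$. We attach to the zero the span
of $\phi=\Phi(z)y$ and its time reverse $\bar\phi=\Phi(z^*)y^*$. Multiplying
Eq.~\eqref{eq:y} by $y^\dagger$ and the pole condition by $g^\dagger$, and using
Eq.~\eqref{eq:kernel}, we obtain
\begin{equation}
n\equiv\|\phi\|^2=\|\bar\phi\|^2=\sum_{j\ {\rm open}}|y_j|^2\frac{\im G_j(z)}{\im z},
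\qquad
N=\sum_{j\ {\rm open}}|g_j|^2\frac{\im G_j(E_p)}{\im E_p}.
\label{eq:norms}
\end{equation}
In the same way, Eq.~\eqref{eq:kernel} and $W^T=W$ give the two overlaps
\begin{align}
(E_p-z^*)\langle\phi|\Psi\rangle&=A-c^*g_i,
& A&\equiv\sum_{j\ {\rm open}}y_j^*g_j\,[G_j(E_p)-G_j(z)^*],\label{eq:A}\\
(E_p-z)\langle\bar\phi|\Psi\rangle&=B-c\,g_i,
& B&\equiv\sum_{j\ {\rm open}}y_jg_j\,[G_j(E_p)-G_j(z)].\label{eq:B}
\end{align}
Equation~\eqref{eq:A} is a relation of the Bell-Steinberger type~\cite{BS}, with
an additional source term $c^*g_i$ that the positions do not determine. However,
Eq.~\eqref{eq:B} contains a source term of the same modulus. We can therefore
eliminate it with the triangle inequality:
\begin{equation}
|A|-|B|\le|E_p-z^*|\,|\langle\phi|\Psi\rangle|
+|E_p-z|\,|\langle\bar\phi|\Psi\rangle| .
\end{equation}
Each overlap is at most $\sqrt{ZnN}$ in modulus, so
\begin{equation}
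\sqrt Z\ \ge\ \frac{|A|-|B|}{\bigl(|E_p-z^*|+|E_p-z|\bigr)\sqrt{nN}} .
\label{eq:multi}
\end{equation}
With one open channel, $|y_og_o|$ cancels on the right-hand side. By
Eq.~\eqref{eq:dhalf}, what remains is $e^{-d_G/2}e^{-d_E/2}$. This proves
Eq.~\eqref{eq:closed}.

Next we show that the whole range is realized. Abbreviate $G_p=G_o(E_p)$ and
$G_z=G_o(z)$. For arbitrary real $\alpha$ and $\beta$, take
\begin{equation}
W(E)=\begin{pmatrix}\alpha&0\\0&\alpha'\end{pmatrix}
+h(E)\begin{pmatrix}1&\kappa\\ \kappa&\kappa^2\end{pmatrix},\qquad
-\frac1{h(E)}=\frac{q}{\beta-E}+q_0 ,
\end{equation}
in the basis $(o,i)$. The hidden sector is one dimensional, so $Z=1-X_i$. We fix
$q$ and the real constant $q_0$ by $h(z)=G_z-\alpha$. For $\kappa\ne0$ this
places a zero of $t_{ii}$ at $z$. The imaginary part of the condition gives
\begin{equation}
\frac{q}{|\beta-z|^2}=\frac{\im G_z}{|G_z-\alpha|^2\,\im z}>0,
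\end{equation}
so $W$ is Herglotz. There is a pole at $E_p$ if
\begin{equation}
\frac{\kappa^2}{G_i(E_p)-\alpha'}=\frac1{h(E_p)}-\frac1{G_p-\alpha},
\label{eq:polecond}
\end{equation}
and then $g=\bigl(1/(G_p-\alpha),\ \kappa/(G_i(E_p)-\alpha')\bigr)$.
Equations~\eqref{eq:kernel} and \eqref{eq:norms} give
$\|\psi_Q\|^2=q/|\beta-E_p|^2$ and $N=\im G_p/(|G_p-\alpha|^2\im E_p)$. Hence
\begin{equation}
Z=\frac{P_{G_z}(\alpha)}{P_{G_p}(\alpha)}\;\frac{P_{E_p}(\beta)}{P_z(\beta)},
\qquad P_p(x)\equiv\frac{|\im p|}{|p-x|^2}.
\label{eq:Poisson}
\end{equation}
As $x$ runs over the real line, the ratio $P_p(x)/P_q(x)$ takes every value
between $e^{-d(p,q)}$ and $e^{d(p,q)}$. We can thus choose $\alpha$ and $\beta$
so that Eq.~\eqref{eq:Poisson} has any value in $(e^{-d_E-d_G},1)$.

It remains to solve Eq.~\eqref{eq:polecond}. The imaginary part of its
right-hand side is $N(1-Z)\im E_p$, with $Z$ given by Eq.~\eqref{eq:Poisson},
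and this is negative. Since $\im G_i(E_p)>0$, the left-hand side covers the
whole lower half plane as the real numbers $\alpha'$ and $\kappa\neq0$ vary. A
solution therefore exists, which completes the proof.

A stronger bound follows if the transition element $W_{oi}$ does not depend on
energy. Then $\Phi(E_p)e_o$ and $\Phi(E_p)e_i$ are orthogonal by
Eq.~\eqref{eq:kernel}, so $1-X_i\ge\im W_{oo}(E_p)/\im G_p$. Harnack's
inequality gives $|\im W_{oo}(E_p)|\ge e^{-d_E}|\im W_{oo}(z)|$, and
$W_{oo}(z)=G_z$. Thus
\begin{equation}
1-X_i\ \ge\ \frac{\im G_z}{\im G_p}\,e^{-d_E}\qquad(W_{oi}\ \text{constant}).
\label{eq:const}
\end{equation}

\section{Resonance and nearby CDD zero in open channel}
\label{sec:open}

Now let $i$ be the only open channel in $(a,b)$, so that $W$ is a scalar. We
assume that $G$ continues analytically from above to the disk $\mathcal D$, with
$\rho\equiv-\im G>0$ on $(a,b)$. We call the pair $E_p,z$ isolated if $z$ is the
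only zero of $t$ in $(a,b)$, and $E_p=M-i\Gamma/2$ is the only pole in the lower
half of $\mathcal D$ and is simple. Some condition of this kind is needed,
because a very weakly coupled bare state puts a zero, together with a pole of
its own, next to any resonance.

With $G^\sharp(E)=G(E^*)^*$, the $S$-matrix is
\begin{equation}
S=\frac{W-G^\sharp}{W-G},
\label{eq:S}
\end{equation}
and $S=e^{2i\delta}$ on $(a,b)$. Its zeros in the upper half of $\mathcal D$ are
the mirror images of the poles of $t$. On $(a,b)$, $S=1$ only at $z$, where
$\delta'(z)=\rho(z)/\gamma^2$. Since $N=\im G(E_p)/\im E_p$,
Eq.~\eqref{eq:Zreal} becomes
\begin{equation}
Z=\frac{\rho(z)}{|\im G(E_p)|}\;\frac{\Gamma/2}{|E_p-z|^2\,\delta'(z)} .
\label{eq:Zslope}
\end{equation}
A lower bound on $Z$ therefore requires an upper bound on the slope of the phase
shift. Causality alone bounds this slope from below~\cite{Wigner,vanKampen}. We
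show that isolation bounds it from above.

Let $\Theta(\xi)$ be analytic with $|\Theta|\le1$ for $\im\xi>0$. Suppose that
it continues analytically to $(-1,1)$, where $\Theta=e^{i\eta}$ with real
$\eta$. The canonical factorization of bounded functions~\cite{Garnett} gives
\begin{align}
-\ln|\Theta(\xi)|&=\frac12\sum_\zeta\ln\Bigl(1+\frac{4\im\xi\,\im\zeta}{|\xi-\zeta|^2}\Bigr)
+\im\xi\,\Bigl(\tau+\int\frac{d\sigma(x')}{|x'-\xi|^2}\Bigr),\label{eq:mod}\\
\eta'(x)&=\sum_\zeta\frac{2\im\zeta}{|x-\zeta|^2}+\tau+\int\frac{d\sigma(x')}{(x'-x)^2}.
\label{eq:phase}
\end{align}
Here $\zeta$ runs over the zeros, $\tau\ge0$, and $\sigma\ge0$ is supported on
$|x'|\ge1$. Let $\Delta_+$ and $\Delta_-$ be the increments of $\eta$ over
$(0,1)$ and $(-1,0)$. A zero contributes $2\omega_\pm(\zeta)$ to $\Delta_\pm$,
where $\omega_\pm(\zeta)$ are the angles that these intervals subtend at
$\zeta$.

First, suppose that $\Theta$ has no zero in the half disk $|\xi|<1$. We claim
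that for every $\theta\in(0,\pi)$
\begin{equation}
\eta'(0)\le A_+\Delta_++A_-\Delta_-,\qquad
A_+=\frac2\pi[\sin\theta+(\pi-\theta)\cos\theta],\quad
A_-=\frac2\pi[\sin\theta-\theta\cos\theta].
\label{eq:key}
\end{equation}
Differentiation with respect to $\theta$ shows that $A_\pm>0$ and
$A_++A_-\le2$. To prove the claim, we show that
\begin{equation}
\frac{\im\zeta}{|\zeta|^2}\le A_+\omega_+(\zeta)+A_-\omega_-(\zeta)
\qquad(|\zeta|\ge1,\ \im\zeta>0).
\label{eq:angles}
\end{equation}
At $\zeta=e^{i\vartheta}$ we have $\omega_+=(\pi-\vartheta)/2$ and
$\omega_-=\vartheta/2$. The right-hand side is then
$\sin\theta+(\pi-\theta-\vartheta)\cos\theta$. This is the tangent to the
concave function $\sin\vartheta$ at $\vartheta=\pi-\theta$, so the inequality
holds on the semicircle. Both sides are bounded and harmonic outside the half
disk, and they vanish on the real axis there. The maximum principle gives
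Eq.~\eqref{eq:angles}.

The corresponding inequalities for the $\sigma$ and $\tau$ terms follow by
dividing Eq.~\eqref{eq:angles} by its left-hand side and letting $\zeta$ tend to
$x'$ or to $i\infty$. For $x'=\pm1$ one of the increments is infinite and there
is nothing to prove. Summing all terms of Eq.~\eqref{eq:phase} gives
Eq.~\eqref{eq:key}. For the same functions, $\ln(1+x)\le x$ and
$|\xi-\zeta|\ge|\zeta|(1-|\xi|)$ turn Eq.~\eqref{eq:mod} into
\begin{equation}
-\ln|\Theta(\xi)|\le\frac{\im\xi}{(1-|\xi|)^2}\,\eta'(0)\qquad(|\xi|<1).
\label{eq:harnack}
\end{equation}

Next, suppose that $\Theta$ has exactly one zero $w=re^{i\theta}$ in the half
disk, and that $\Theta=1$ on $(-1,1)$ at $\xi=0$ only. We write
$\Theta=\Theta_0\,(\xi-w)/(\xi-w^*)$ and denote the phase of $\Theta_0$ by
$\eta_0$. The phase $\eta$ is increasing and cannot change by more than $2\pi$
on either side of the origin. The increments of $\eta_0$ therefore obey
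$\Delta_\pm\le2[\pi-\omega_\pm(w)]$. The triangles with vertices $0,w,\pm1$
give
\begin{equation}
\pi-\omega_+=\theta+\chi_+,\qquad \pi-\omega_-=\pi-\theta+\chi_-,\qquad
\chi_\pm\le\tan\chi_\pm\le\frac{r\sin\theta}{1-r},
\end{equation}
where $\chi_\pm$ are the angles at $\pm1$. We apply Eq.~\eqref{eq:key} to
$\Theta_0$ with $\theta=\arg w$. Because
$A_+\theta+A_-(\pi-\theta)=2\sin\theta$ and $A_++A_-\le2$, we find
\begin{equation}
\eta_0'(0)\le4\sin\theta+\frac{4r\sin\theta}{1-r}=\frac{4\sin\theta}{1-r}.
\label{eq:bg}
\end{equation}
The zero $w$ itself contributes $2\sin\theta/r$ to $\eta'(0)$. Hence
\begin{equation}
\frac{2\im w}{|w|^2\,\eta'(0)}\ \ge\ \frac{1-r}{1+r}.
\label{eq:julia}
\end{equation}

The left-hand side of Eq.~\eqref{eq:julia} is invariant under real M\"obius
maps. For $\Theta=S$, it is the second factor of Eq.~\eqref{eq:Zslope}. We
conclude that an isolated pair satisfies
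\begin{equation}
Z\ \ge\ \frac{\rho(z)}{|\im G(E_p)|}\,e^{-d},
\label{eq:open}
\end{equation}
provided that $S$ is analytic with $|S|\le1$ for $\im E>0$. The factor $e^{-d}$
cannot be replaced by a larger function of $d$. Indeed, for constant $G$ the
proviso holds and the prefactor is $1$. Equation~\eqref{eq:extremal} with
$C\to\infty$ and $\ell\to1$ then gives isolated narrow resonances that approach
equality.

The proviso also holds for a zero-range $s$-wave channel with the lowest
threshold $E_{\rm th}$ and no bound state. Below threshold, a pole of $W$ or a
positive value of $W(E_{\rm th}^-)$ would produce a zero of $W-G$. Thus $W<0$
there, and $-1/W=c+\int_0^\infty d\nu(x)/(x-k^2)$ with $c,\nu\ge0$. It follows
that $\tan\delta=-\mu k/(2\pi W)$ has a nonnegative imaginary part for
$\im k>0$, which means $|S|\le1$.

Finally, we remove the proviso at the cost of a constant. This covers any
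partial wave and any number of bound states. Let $G_p=G(E_p)$. Assume $\im G<0$
on the half disk $|\xi|\le1/3$, $\im\xi\le0$, and let $s<1$ be the maximum of
$|G-G_p|/|G-G_p^*|$ there. Choose $\epsilon\in(0,1/3)$ such that
\begin{equation}
\Bigl(\frac{1-3\epsilon}{1+3\epsilon}\Bigr)^2e^{-4\epsilon}>s .
\label{eq:eps}
\end{equation}
For instance, $\epsilon=0.1$ is allowed when $s\le0.19$. We show that an
isolated pair with $r<\epsilon$ satisfies
\begin{equation}
Z\ \ge\ \frac{\epsilon-r}{\epsilon+r}.
\label{eq:general}
\end{equation}

For the proof we use the functions
\begin{equation}
\Theta=\frac{W-G_p^*}{W-G_p},\qquad
\lambda=\frac{G^\sharp-G_p^*}{G^\sharp-G_p}.
\end{equation}
Since $W$ is Herglotz, $|\Theta|\le1$ in the upper half plane. Moreover, $\Theta$
vanishes at $E_p^*$ and equals $1$ on $(a,b)$ only at $z$. Its phase has the
slope $2|\im G_p|/\gamma^2$ at $E=z$, so the left-hand side of
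Eq.~\eqref{eq:julia} is exactly $Z$. In the upper half disk of radius $1/3$ we
have $|\lambda|\le s$, and the zeros of $\Theta-\lambda$ are the mirror images of
the poles of $t$.

Suppose that $\Theta$ had two zeros in $|\xi|<\epsilon$, counted with
multiplicity. At each of them the interval $(-1,1)$ subtends an angle of at
least $\pi-2\arctan\epsilon\ge\pi-2\epsilon$. The total increment of $\eta$ is at
most $4\pi$. After the two zeros are divided out, the remaining factor thus has
$\Delta_++\Delta_-\le8\epsilon<\pi$. It has no zero in the unit half disk,
because such a zero would contribute more than $\pi$.

By Eq.~\eqref{eq:key} with $\theta=\pi/2$, the phase of this factor has a slope
of at most $16\epsilon/\pi$ at the origin. By Eq.~\eqref{eq:harnack}, its
modulus on $|\xi|=1/3$ is at least $e^{-12\epsilon/\pi}\ge e^{-4\epsilon}$. Each
of the two removed factors has modulus at least $(1-3\epsilon)/(1+3\epsilon)$
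there. Equation~\eqref{eq:eps} then gives $|\Theta|>s$ on this semicircle, while
$|\Theta|=1$ on its diameter. By Rouch\'e's theorem $t$ would have two poles,
contrary to isolation. Hence $\Theta$ has only one zero in $|\xi|<\epsilon$, and
Eq.~\eqref{eq:julia} applied to $\Theta(\epsilon\xi)$ gives
Eq.~\eqref{eq:general}.

The results can be collected into a rule for finite coupling:
\begin{enumerate}
\item A zero at a small hyperbolic distance from the pole implies that the
normalizable part of the eigenstate is almost entirely the hidden state of that
zero. The bounds are Eqs.~\eqref{eq:bound}, \eqref{eq:closed}, \eqref{eq:open}
and \eqref{eq:general}, each under its stated conditions.
\item A large distance does not by itself imply a large component of channel
$i$. In Sec.~\ref{sec:closed}, $X_i$ can be arbitrarily small for any positions
of the pole and the zero.
\end{enumerate}
The conclusion of Ref.~\cite{KH} corresponds to the limit $d\to0$ of the first
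statement. The second agrees with Oller's example~\cite{Oller}. The scale that
decides whether a zero is near depends on the case. For a real zero it is the
distance to the next pole, zero or threshold. For a complex zero in a
closed-channel amplitude it is the width.

We have not treated virtual states, or a channel $i$ that is open together with
other channels. If $i$ is closed and several channels are open,
Eq.~\eqref{eq:multi} applies, but it needs the vectors $g$ and $y$ in addition
to the positions.

\section{Observable consequence of the pole-zero distance}

In an open channel, the zero appears as a dip of the Fano type~\cite{Fano},
where $\sin^2\delta\simeq\delta'(z)^2(E-z)^2$. By Eq.~\eqref{eq:Zslope}, the
curvature of this dip, together with the pole position and $G$, determines $Z$
exactly. Under the conditions of Eq.~\eqref{eq:open}, Eqs.~\eqref{eq:phase} and
\eqref{eq:julia} confine the slope to
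\begin{equation}
\frac{\Gamma/2}{|E_p-z|^2}\ \le\ \delta'(z)\ \le\ e^{d}\,\frac{\Gamma/2}{|E_p-z|^2}.
\label{eq:slope}
\end{equation}
The lower limit is the Breit-Wigner slope. If a measured dip is steeper than the
upper limit and $|S|\le1$ holds, $\mathcal D$ must contain another pole or
another zero.

The same argument limits the conventional complex compositeness
$\tilde X=-G'(E_p)\,{\rm Res}_{E_p}t$ of the open channel. Consider the
zero-range $s$ wave without a bound state. Here $G=-i\rho$, $S=1-2i\rho t$ and
$|G'/\rho|=1/(2|E-E_{\rm th}|)$. The residue of $S$ at $E_p$ has the modulus
$\Gamma/|\Theta_0(w)|$. Equations~\eqref{eq:harnack} and \eqref{eq:bg}, with
$\Gamma/2\le|E_p-z|$, then give
\begin{equation}
|\tilde X|=\frac{\Gamma}{4|E_p-E_{\rm th}|\,|\Theta_0(w)|}
\le\frac{|E_p-z|}{2|E_p-E_{\rm th}|}\exp\frac{4r}{(1-r)^3}.
\end{equation}
Thus $\tilde X$ also vanishes at least linearly with the pole-zero distance.

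As an illustration, take the $H$-dibaryon example of Ref.~\cite{KH}. The pole is
at $-5-1i$~MeV and the zero of the $\Lambda\Lambda$ amplitude is at $-4$~MeV,
both measured from the $N\Xi$ threshold. We treat $\Lambda\Lambda$ as a
zero-range channel without a bound state, with its threshold at $-26$~MeV, and we
assume that the pair is isolated between the two thresholds. Then
$r=13\sqrt2/|97-9i|\simeq0.19$, and Eq.~\eqref{eq:open} gives $Z\gtrsim0.7$.

\section{Application to $\Lambda(1405)$}

In the effective Tomozawa-Weinberg model~\cite{Ikeda}, the low-mass pole and the
zero of the $\bar KN$ amplitude are found at~\cite{KH}
\begin{equation}
E_p=1375-65i\ {\rm MeV},\qquad z=1381-108i\ {\rm MeV}.
\end{equation}
The $\bar KN$ channel is closed and $\pi\Sigma$ is the only open channel with
$I=0$, so Sec.~\ref{sec:closed} applies. From $|E_p-z|=43.4$~MeV and
$|E_p-z^*|=173.1$~MeV, we obtain $e^{-d_E}=0.599$.

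For $d_G$ we use the nonrelativistic zero-range loop function
$G_{\pi\Sigma}\propto-i\sqrt{E-1331~{\rm MeV}}$. This only approximates the
relativistic loop of Ref.~\cite{Ikeda}, so the numbers below illustrate the
bound and are not a reanalysis of that model. In units of ${\rm MeV}^{1/2}$, the
square root is $7.83-4.15i$ at the pole and $9.19-5.87i$ at the zero. This gives
$e^{-d_G}=0.772$, and Eq.~\eqref{eq:closed} yields
\begin{equation}
X_{\bar KN}\le0.54 .
\end{equation}
This holds for every hidden sector and every $\bar KN$ form factor, and no
better bound follows from these two positions. The positions alone therefore
come close to excluding $\bar KN$ dominance of the low-mass pole, but do not
quite exclude it. If the off-diagonal element of the inverse amplitude is
independent of energy, Eq.~\eqref{eq:const} gives $X_{\bar KN}\le0.30$.

The high-mass pole at $1423-22i$~MeV and the $\pi\Sigma$ zero at
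$1428$~MeV~\cite{KH} are only $23$~MeV apart. However, the zero is within
$7$~MeV of the $\bar KN$ threshold. For $(a,b)=(1331,1435)$~MeV we find
$r\simeq0.88$ and $e^{-d}\simeq0.07$, so this pair is not close in the
hyperbolic sense. Our bounds do not settle the structure of this pole from the
positions. The missing input is the slope of the $\pi\Sigma$ phase shift at the
zero, which determines $Z$ through Eq.~\eqref{eq:Zslope}.

\section{Summary}

We have derived lower bounds on the weight of the hidden state attached to a CDD
zero. They hold at finite channel coupling for any hidden sector, and they depend
on the pole and the zero through their hyperbolic distance. For a zero in a
closed channel with one decay channel, Eq.~\eqref{eq:closed} gives the exact
range of the closed-channel probability allowed by the two positions. For an
isolated elastic resonance, we have obtained the optimal factor $e^{-d}$ when
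$|S|\le1$, and a bound linear in the distance in any partial wave.

In practice, one first locates the pole and the zero of the diagonal amplitude.
If the channel is closed and the state decays, the two positions and the loop
function of the decay channel are inserted into Eq.~\eqref{eq:closed}. If the
zero is real, one takes an interval whose disk contains no other pole, zero or
threshold, and computes $d$ from Eq.~\eqref{eq:d}. When the curvature of the dip
is also measured, Eq.~\eqref{eq:Zslope} replaces the bound by a value, and
Eq.~\eqref{eq:slope} tests whether a further pole or zero has been missed.

\end{document}
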